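\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,times}
\usepackage{a4wide}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coroll}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\V{{\mathbb V}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\OL}{\mathcal O_{\mathcal L}}
\newcommand{\calW}{\mathcal W}
\newcommand{\calV}{\mathcal V}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\kol}{\mathfrak d}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\given}{\,\vert\,}
\newcommand{\mom}{model~$\mathcal M$}
\newcommand{\mor}{model~$\mathcal R$}

\title[Local limit theorems for urn models]{Urn models with multiple drawings: local limit theorems and optimal rates of convergence}
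\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Urn model, multiple drawings, local limit theorem, Berry--Esseen bound}
\subjclass[2020]{60C05, 60F05, 60G42}

\begin{document}
\begin{abstract}
We consider urns with any number of colours, from which $m\ge1$ balls are drawn at each step, with or without replacement. Neither balance nor affinity is assumed. For urns with a globally attracting equilibrium of index $\Lambda\le\frac12$, we strengthen the central limit theorem to a nonuniform local limit theorem with an asymptotic expansion. The rate of normal approximation is $n^{-1/2}$ for $\Lambda<\frac13$, $n^{3\Lambda-3/2}$ up to explicit logarithmic factors for $\frac13\le\Lambda<\frac12$, and $(\log n)^{-3/2}$ for $\Lambda=\frac12$. For $m=1$ this proves the rates conjectured by Janson, for tenable irreducible urns with integer replacements having moments of all orders. Without global attraction we prove convergence in total variation and show that the rates can fail. For the two-colour affine urns of Kuba and Mahmoud we show that the rates are attained. For these urns we also treat the large-index case, where the limit has a smooth density and the exact rate is $n^{1-2\Lambda}$.
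\end{abstract}
\maketitle

\section{Introduction}
P\'olya urns describe the growth of random trees and networks, adaptive clinical trials, and random walks with memory; see~\cite{Mah}. In the classical scheme one ball is drawn at a time, and its colour decides which balls are added. For irreducible schemes the limit law is governed by the ratio $\Lambda=\operatorname{Re}\lambda_2/\lambda_1$ formed from the two leading eigenvalues of the mean replacement matrix. The composition is asymptotically normal if $\Lambda\le\frac12$; see Janson~\cite{Jan04}.

Much less is known about the quality of this approximation. For $m$-ary search trees, Hwang~\cite{Hwang} discovered a second phase change at $\Lambda=\frac13$, where the Berry--Esseen rate passes from $n^{-1/2}$ to $n^{3\Lambda-3/2}$. Janson~\cite{Jan04} conjectured that the same rates govern general urns. Bounds for subclasses of balanced two-colour urns are due to Flajolet, Gabarr\'o and Pekari~\cite{FGP} and to Kuntschik and Neininger~\cite{KN}.

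The sharpest results we know of concern the elephant random walk, which is a symmetric balanced two-colour urn with random replacements~\cite{BB}. For this model, Murahara and Tokumitsu~\cite{MT} recently found Edgeworth expansions and optimal local and global rates for $\Lambda\le\frac12$, including the thresholds $\frac13$ and $\frac38$ that appear below. Their proofs use polynomials special to that walk, for which their local expansions are finer than ours. Trinas and Valle~\cite{TV} proved a local limit theorem for the same walk when $\Lambda>\frac12$. Local limit theorems for Robbins--Monro procedures, at the level of densities, are given in~\cite{KMH}.

For unbalanced urns even the convergence of moments has been open~\cite[Problem~1.1]{Jan20}. It is known for balanced urns~\cite{JP}, and for urns with $\Lambda<\frac12$ that are balanced in expectation~\cite{Des}.

\subsection{Urn models with multiple drawings}
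Kuba and Mahmoud~\cite{KM} studied two-colour urns in which $m$ balls are drawn at each step. A sample with $k$ white balls leads to the addition of $a_{m-k}$ white and $b_{m-k}$ black balls. They assume \emph{balance}, $a_k+b_k=\sigma\ge1$, and \emph{affinity}, $a_{m-k}=a_m+hk$. The index is then $\Lambda=mh/\sigma$. Suppose that $h\neq0$ and that the urn is nontriangular, that is, $a_m,b_0\ge1$. Their main theorem states that the number $W_n$ of white balls satisfies
\begin{equation}\label{KMclt}
\frac{W_n-\theta\sigma n}{s_n}\ \xrightarrow{\ \rm D\ }\ \mathcal N(0,1),\qquad
s_n^2=\begin{cases}\varsigma^2n/(1-2\Lambda),&\Lambda<\frac12,\\ \varsigma^2n\log n,&\Lambda=\frac12,\end{cases}
\end{equation}
where $\theta=a_m/(a_m+b_0)$ and $\varsigma^2=mh^2\theta(1-\theta)$.

Kuba and Sulzbach~\cite{KS} added laws of the iterated logarithm. They also showed that the limit for $\Lambda>\frac12$ has a bounded density, and asked whether it is smooth. Lasmar, Mailler and Selmi~\cite{LMS} removed affinity by means of stochastic approximation. They proved central limit theorems for balanced urns with any number of colours, and for some unbalanced two-colour urns. These works give neither a rate in the central limit theorem nor a local limit theorem. We obtain both, for any number of colours and without balance or affinity.

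\subsection{Plan of the paper and notation}
Section~\ref{SecPrelim} defines the model, its index $\Lambda$, and an integer $\nu\ge0$ that accounts for Jordan blocks; $\nu=0$ for the urns of~\cite{KM}. Our error terms are, for integers $J\ge1$,
\begin{equation}\label{rho}
\rho_{n,J}=\begin{cases}
n^{-1/2},&\Lambda<\frac{J-1}{2J},\\
n^{-1/2}(\log n)^{J\nu+1},&\Lambda=\frac{J-1}{2J},\\
n^{J(\Lambda-1/2)}(\log n)^{J\nu},&\frac{J-1}{2J}<\Lambda<\frac12,\\
(\log n)^{-J/2},&\Lambda=\frac12.
\end{cases}
\end{equation}
Section~\ref{SecConc} introduces the class of \emph{concentrated} urns, which contains the urns in~\eqref{KMclt} and the classical irreducible urns. The main result, Theorem~\ref{ThmMain} in Section~\ref{SecLimit}, is a local expansion for this class with error $\rho_{n,J}$, for every $J\ge3$. It yields the rate $\rho_{n,3}$ in the Kolmogorov and total variation distances, and convergence of all moments. Theorem~\ref{ThmCond} and Example~\ref{ExSlow} show what survives outside the class. In Section~\ref{SecAffine} we return to the urns of~\cite{KM}. There we prove matching lower bounds (Theorem~\ref{ThmSharp}) and treat the range $\frac12<\Lambda<1$ (Theorem~\ref{ThmLarge}).

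We write $\overline X=X-\E[X]$, $B[s]=s^TBs$ and $t^A=e^{A\log t}$. Falling factorials are denoted by $x^{\underline k}$. A random variable is $\OL(a_n)$ if its $L^p$ norm $\|\cdot\|_p$ is $\OO(a_n)$ for every $p<\infty$. Constants may depend on the urn, on its initial composition, and on fixed parameters such as $p$, $J$, $N$ or a multi-index. They never depend on time or on a Fourier variable, and $n$ is always large. A polynomial that depends on time is \emph{tame} if its degree and coefficients are bounded. Finally, $\phi$ is the standard normal density in the relevant dimension, $\Phi$ is the standard normal distribution function, and the Hermite polynomials are defined by $e^{is\cdot y+|s|^2/2}=\sum_\alpha H_\alpha(y)(is)^\alpha/\alpha!$.

\section{Preliminaries}\label{SecPrelim}
\subsection{Sampling schemes and the index}
There are $d\ge2$ colours. Let $U_n\in\mathbb N_0^d$ be the composition after $n$ draws, with $U_0$ deterministic, and let $\F_n$ be the $\sigma$-field of the first $n$ steps. A sample is a vector $v\in\mathbb N_0^d$ with sum $m$. From an urn of composition $x$ with $T$ balls it is drawn with probability
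\[
p_v(x)=\binom mv\frac{\prod_ix_i^{\underline{v_i}}}{T^{\underline m}}\quad\text{(\mom)},\qquad
p_v(x)=\binom mv\frac{\prod_ix_i^{v_i}}{T^{m}}\quad\text{(\mor)}.
\]
The sample is returned, and an independent copy of a random vector $\xi_v\in\Z^d$ is added. We assume throughout that the $\xi_v$ have moments of all orders. We also assume that the urn is tenable: almost surely no count becomes negative and every draw is possible.

Let $q_v(y)$ be the expression for \mor, regarded as a function on $\calC=[0,\infty)^d\setminus\{0\}$, and put
\[
f(y)=\sum_vq_v(y)\,\E[\xi_v].
\]
An \emph{equilibrium} is a point $u\in(0,\infty)^d$ with $f(u)=u$. We fix one and set $\pi_v=q_v(u)>0$. Let $\xi$ be the mixture of the $\xi_v$ with weights $\pi_v$, so that $\E[\xi]=u$.

Let $\LL$ be the lattice generated by the differences of the possible values of $\xi$. Let $\calV$ be its linear span and $\det\LL$ its covolume in $\calV$. We exclude deterministic urns, so $r=\dim\calV\ge1$, and we identify $\calV$ isometrically with $\R^r$. The matrix $\Gamma=\Cov[\xi]$ is positive definite on $\calV$. The vector $U_n$ lies in a deterministic coset $\LL_n$ of $\LL$, and
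\[
X_n=U_n-U_0-nu\in\calV.
\]
Since $f$ takes its values in $u+\calV$, the derivative $Df(u)$ maps $\R^d$ into $\calV$. Let $A$ be its restriction to $\calV$. The \emph{index} $\Lambda$ is the largest real part of an eigenvalue of $A$. We let $\nu+1$ be the size of the largest Jordan block among the eigenvalues with real part $\Lambda$. Thus
\begin{equation}\label{Jordan}
\|t^A\|\le Ct^\Lambda(1+\log t)^\nu,\qquad t\ge1.
\end{equation}

\subsection{Stochastic recurrence}
In both models $p_v(U_k)=F_v(X_k/k,1/k)$, where $F_v$ is smooth near the origin and $F_v(x,0)=q_v(u+x)$. If $P_{v,\ell}$ is the Taylor polynomial of $F_v$ of degree $\ell$, then
\begin{equation}\label{Taylor}
p_v(U_k)=P_{v,\ell}\Big(\frac{X_k}k,\frac1k\Big)+\OO\bigg(\Big(\frac{1+|X_k|}k\Big)^{\ell+1}\bigg).
\end{equation}
This also holds away from the origin, because $p_v$ is bounded.

The martingale differences $\Delta_k=U_k-\E[U_k\given\F_{k-1}]$ have bounded conditional moments of every order. Define $R_0=\E[X_1]$, and define $\F_k$-measurable vectors $R_k$ by
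\begin{equation}\label{Rec}
X_{k+1}=\Big(\frac{k+1}k\Big)^AX_k+\Delta_{k+1}+R_k,\qquad k\ge1.
\end{equation}
By~\eqref{Taylor} with $\ell=1$ and $\ell=0$,
\begin{equation}\label{Rbound}
|R_k|\le C\Big(\frac1k+\frac{|X_k|^2}{k^2}\Big),\qquad
\E\big[\Delta_{k+1}\Delta_{k+1}^T\given\F_k\big]=\Gamma+\OO\Big(\frac{1+|X_k|}k\Big).
\end{equation}
Iterating~\eqref{Rec} gives a decomposition of the kind used in~\cite{BH,Des,Jan20}:
\begin{equation}\label{Solved}
X_n=\sum_{k=1}^n(n/k)^A(\Delta_k+R_{k-1}).
\end{equation}

\section{Concentrated urns}\label{SecConc}
We call the urn \emph{concentrated} (at $u$) if
\begin{equation}\label{Conc}
\P(|X_n|>\varepsilon n)=\OO(n^{-N})\qquad\text{for all }\varepsilon>0\text{ and all }N.
\end{equation}
By Markov's inequality, this condition is necessary for a central limit theorem with convergence of all moments. For $\Lambda\le\frac12$ it will turn out to be sufficient as well.

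\subsection{A sufficient condition for concentration}
\begin{prop}\label{PropConc}
Suppose that $\Lambda<1$ and that the convex hull of the vectors $\E[\xi_v]$ does not contain the origin. Suppose also that every solution of $\dot y=f(y)-y$ that starts in $\calC$ stays in $\calC$ and tends to $u$. Then the urn is concentrated.
\end{prop}

\begin{example}\label{ExTwo}
Take two colours and arbitrary entries with $a_k+b_k\ge1$. Put $G(p)=(1-p)f_1-pf_2$, with $f$ evaluated at $(p,1-p)$. Suppose that $G(0)>0>G(1)$, and that $G$ has only one zero $\theta$ in $(0,1)$, which is simple. For $y=(Tp,T(1-p))$ the equation reads $\dot p=G(p)/T$, $\dot T=f_1+f_2-T$. Hence $T$ stays between positive constants, $p\to\theta$, and $y\to u=f(\theta,1-\theta)$. The eigenvalues of $Df(u)$ are $0$ and $1+G'(\theta)/(u_1+u_2)<1$, so the urn is concentrated.
\end{example}

\begin{example}\label{ExAffine}
For the nontriangular affine urns of~\cite{KM} we have $G(p)=a_m-(a_m+b_0)p$, so Example~\ref{ExTwo} applies. Here $\LL=\Z(h,-h)$, and $A$ is multiplication by $1-(a_m+b_0)/\sigma=mh/\sigma$. Thus our index is that of~\cite{KM}.
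\end{example}

\begin{example}\label{ExClassic}
Let $m=1$. Suppose that the matrix $M$ with columns $\E[\xi_1],\dots,\E[\xi_d]$ is irreducible, has nonnegative off-diagonal entries, and has Perron eigenvalue $\lambda_1>0$. Balance is not required. Here $f(y)=My/\sum_iy_i$, and $u$ is the right Perron vector with sum $\lambda_1$. The left Perron vector $w$ satisfies $w\cdot\E[\xi_i]=\lambda_1w_i>0$, which gives the condition on the convex hull.

The function $x(t)=e^ty(t)$ solves $\dot x=e^tf(x)$. Hence $x(t)=e^{\tau(t)M}x(0)$ for an increasing function $\tau$, and $\tau(t)\to\infty$ because $w\cdot x(t)\to\infty$. By the Perron--Frobenius theorem $f(y(t))\to u$, and therefore $y(t)\to u$. The eigenvalues of $Df(u)$ are $0$ and the ratios $\lambda_j/\lambda_1$, $j\ge2$. So the urn is concentrated, and $\Lambda=\operatorname{Re}\lambda_2/\lambda_1$ whenever one of these two numbers is positive.
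\end{example}

\begin{proof}[Proof of Proposition~\ref{PropConc}]
We use the differential equation method of stochastic approximation~\cite{Ben}. Let $\mathcal H$ be the convex hull, and let $\mathcal K$ be the compact set of points of $\calC$ within distance $\frac12\operatorname{dist}(0,\mathcal H)$ of $\mathcal H$. Since $\Lambda<1$, the point $u$ is linearly stable, so it attracts $\mathcal K$ uniformly. Choose $\tau$ such that all solutions starting in $\mathcal K$ are within $\varepsilon/2$ of $u$ from time $\tau$ on.

By Burkholder's inequality, $\max_{k\le n}|\Delta_1+\dots+\Delta_k|\le n^{2/3}$ outside an event of probability $\OO(n^{-N})$. Assume this bound, and put $n'=\lfloor e^{-\tau-1}n\rfloor$. For $n'\le k\le n$ the point $y_k=U_k/k$ is within $o(1)$ of $\mathcal H$, so it lies in $\mathcal K$. Consequently
\[
y_{k+1}-y_k=\frac{f(y_k)-y_k+\Delta_{k+1}+\OO(1/n)}{k+1},\qquad n'\le k<n.
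\]
Summation by parts shows that the partial sums of $\Delta_{k+1}/(k+1)$ over this range are $\OO(n^{-1/3})$. The function $f$ is Lipschitz on compact subsets of $\calC$. By Gronwall's lemma, $y_n$ is therefore within $\OO(n^{-1/3})$ of the solution started at $y_{n'}$, taken at time $\sum_{n'<k\le n}1/k>\tau$. Hence $|X_n|\le\varepsilon n$.
\end{proof}

\subsection{Expected value and covariance}\label{SecMoments}
In this subsection the urn is concentrated and $\Lambda\le\frac12$. We treat the small and the critical index together by the following convention. If $\Lambda<\frac12$, then $\eta=0$ and $w_k=k^{-3/2}$. If $\Lambda=\frac12$, then $w_k=k^{-5/4}$, and an estimate involving $\eta$ is asserted for every small $\eta>0$.

\begin{prop}\label{PropMom}
We have $X_n=\OL(n^{1/2+\eta})$. Consequently,
\[
R_n=\OL(n^{-1+\eta}),\qquad \E\big[\Delta_{n+1}\Delta_{n+1}^T\given\F_n\big]=\Gamma+\OL(n^{-1/2+\eta}).
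\]
\end{prop}
\begin{proof}
Fix $p\ge2$, and put $x_k=\|X_k\|_p$ and $\gamma=\frac12+\eta$. Choose $\beta$ with $\max(\Lambda,0)<\beta<\gamma$. Since $X_k=\OL(k)$, condition~\eqref{Conc} and the Cauchy--Schwarz inequality give $\big\||X_k|^2\big\|_p\le\varepsilon kx_k+C_\varepsilon$. Hence $\|R_k\|_p\le(C\varepsilon x_k+C_\varepsilon)/k$.

By Burkholder's inequality, the martingale part of~\eqref{Solved} has norm at most $C(\sum_{k\le n}(n/k)^{2\beta})^{1/2}\le Cn^\gamma$. Therefore
\[
x_n\le C_\varepsilon n^\gamma+C\varepsilon\sum_{k<n}\Big(\frac nk\Big)^\beta\frac{x_k}k
\le n^\gamma\Big(C_\varepsilon+C'\varepsilon\max_{k<n}\frac{x_k}{k^\gamma}\Big),
\]
where $C'$ does not depend on $\varepsilon$. Taking $\varepsilon=1/(2C')$ gives $x_n=\OO(n^\gamma)$ by induction. The other claims follow from~\eqref{Rbound}.
\end{proof}

The covariance matrix of the linearized recurrence and the weights of the individual draws are
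\[
S_n=\sum_{k=1}^n(n/k)^A\,\Gamma\,(n/k)^{A^T},\qquad B_k=S_n^{-1/2}(n/k)^A,\qquad\mu_k=\sqrt k\,\|B_k\|.
\]
We suppress the dependence of $B_k$ and $\mu_k$ on $n$. The terms with $k\ge n/2$ and the bound~\eqref{Jordan} show that
\begin{equation}\label{Sbound}
cnI\le S_n\le Cn^{1+\eta}I.
\end{equation}

\begin{lemma}\label{LemWeights}
We have $\mu_k\le C$ and $\sum_{k\le n}w_k\mu_k^J=\OO(\rho_{n,J})$ for every $J\ge1$. For $0<a<1$, put $n_*=an$ if $\Lambda<\frac12$, and $n_*=n^a$ if $\Lambda=\frac12$. Then $\limsup_n\sum_{k\le n_*}\|B_k\|^2$ tends to zero as $a\to0$.
\end{lemma}
\begin{proof}
All claims follow by summation from the bounds
\begin{equation}\label{mubound}
\mu_k\le\begin{cases}C(k/n)^{1/2-\Lambda}\big(1+\log(n/k)\big)^\nu,&\Lambda<\frac12,\\
C(\log n)^{-1/2}+C(k/n)^\delta,&\Lambda=\frac12,\end{cases}
\end{equation}
with some $\delta>0$. The first bound follows from~\eqref{Jordan} and~\eqref{Sbound}.

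For the second, put $G=A^T-\frac12I$, $L=\log n$ and $t=\log(n/k)$. Comparing the sum $S_n[z]$ with an integral, we get
\[
\mu_k^2=\sup_{z\ne0}\frac{n|e^{tG}z|^2}{S_n[z]}\le C\sup_{z\neq0}\frac{|e^{tG}z|^2}{\int_0^L|e^{\tau G}z|^2\,d\tau}.
\]
On the right we may use a Hermitian norm in which a Jordan basis of $G$ is orthonormal. Then $|e^{\tau G}z|^2=P(\tau)+|e^{\tau G}z'|^2$. Here $P$ is a nonnegative polynomial of degree at most $2r$, coming from the eigenvalues with real part zero, and $z'$ is the component of $z$ for the eigenvalues with negative real part. Equivalence of norms on polynomials of bounded degree gives $P(t)\le CL^{-1}\int_0^LP(\tau)\,d\tau$. Moreover, $|e^{tG}z'|^2\le Ce^{-2\delta t}\int_0^1|e^{\tau G}z'|^2\,d\tau$. This proves~\eqref{mubound}.
\end{proof}

\begin{prop}\label{PropCov}
Uniformly for $1\le k\le n$,
\[
\Cov[B_kX_k]=\sum_{j\le k}B_j\Gamma B_j^T+\OO(\rho_{n,1}).
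\]
The mean and the covariance matrix $\Sigma_n=\Cov[X_n]$ satisfy
\[
S_n^{-1/2}\E[X_n]=\OO(\rho_{n,1}),\qquad S_n^{-1/2}\Sigma_nS_n^{-1/2}=I+\OO(\rho_{n,1}).
\]
\end{prop}
\begin{proof}
By~\eqref{Solved}, $B_kX_k=\sum_{j\le k}B_j\Delta_j+\sum_{j\le k}B_jR_{j-1}$. By Proposition~\ref{PropMom}, the second sum is $\OL(\sum_jw_j\mu_j)$. The first sum is centred, with covariance $\sum_{j\le k}B_j\Gamma B_j^T+\OO(\sum_jw_j\mu_j^2)$. Now use Lemma~\ref{LemWeights} and $\sum_{j\le n}B_j\Gamma B_j^T=I$.
\end{proof}

\section{Limit theorems}\label{SecLimit}
Our argument is a version of Lindeberg's replacement method, carried out on characteristic functions with exact means and covariances. The $k$th draw creates a deviation from normality of order $w_k$ at its own scale. The linear dynamics transport this deviation to time $n$ and multiply its part of degree $J$ by $\OO(\mu_k^J)$. We begin with an estimate that controls the late draws and the high frequencies.

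\subsection{Decay of characteristic functions}
Let $\calD$ be the closed Voronoi cell at the origin of the dual lattice $\{t\in\calV:t\cdot z\in2\pi\Z\text{ for all }z\in\LL\}$. The function $\chi(t)=\E[e^{it\cdot(\xi-u)}]$ has modulus one only on the dual lattice. Since $\Gamma$ is positive definite,
\begin{equation}\label{chi}
|\chi(t)|\le e^{-c|t|^2},\qquad t\in\calD.
\end{equation}
The next lemma makes no assumption on the index.

\begin{lemma}\label{LemDecay}
Let $\frac12\le\gamma<1$, and suppose that $X_n=\OL(n^\gamma)$. Then, for every multi-index $\alpha$ and every integer $N\ge0$,
\[
\big|\E\big[(n^{-\gamma}X_n)^\alpha e^{it\cdot X_n}\big]\big|\le C\big(1+n^{1-\gamma}|t|\big)^{-N},\qquad t\in\calD.
\]
\end{lemma}
\begin{proof}
We use induction on $N$, for all $\alpha$ at once. The case $N=0$ is the assumption. Put $\lambda=n^{1-\gamma}|t|$; we may assume $\lambda\ge1$. For $n/2\le k\le n$ write
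\[
Z=n^{-\gamma}X_k,\qquad\psi_k^\alpha=\E[Z^\alpha e^{it\cdot X_k}],\qquad
\chi_v^\beta=\E\big[(\xi_v-u)^\beta e^{it\cdot(\xi_v-u)}\big].
\]
Conditioning on $\F_k$ gives
\[
\psi_{k+1}^\alpha=\sum_{\beta\le\alpha}\binom\alpha\beta n^{-\gamma|\beta|}\,
\E\Big[Z^{\alpha-\beta}e^{it\cdot X_k}\sum_vp_v(U_k)\chi_v^\beta\Big].
\]
By~\eqref{Taylor} with $\ell$ large, there are tame polynomials $Q_v$ with
\[
p_v(U_k)=\pi_v+n^{\gamma-1}Q_v(Z)+\OL(n^{-N-3}).
\]
We insert this expansion as follows. For $\beta=0$, the inner sum equals $\chi(t)+\sum_v(p_v(U_k)-\pi_v)(\chi_v^0-1)$, and $\chi_v^0-1=\OO(|t|)$. For $|\beta|=1$ we have $\sum_v\pi_v\chi_v^\beta=\OO(|t|)$, because $\E[\xi]=u$. For $|\beta|\ge2$ we use $n^{-\gamma|\beta|}\le1/n$.

Thus, up to $\OO(n^{-N-3})$, the difference $\psi_{k+1}^\alpha-\chi(t)\psi_k^\alpha$ is a linear combination of boundedly many $\psi_k^{\alpha'}$, with coefficients
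\[
\OO\big(n^{\gamma-1}|t|+n^{-\gamma}|t|+n^{-1}\big)=\OO(|t|^2/\lambda).
\]
By the induction hypothesis each $\psi_k^{\alpha'}$ is $\OO(\lambda^{-N})$. Since $|t|^2\ge1/n$ and $\lambda\le C\sqrt n$, we obtain
\[
|\psi_{k+1}^\alpha|\le e^{-c|t|^2}|\psi_k^\alpha|+C|t|^2\lambda^{-N-1}.
\]
Iteration from $k=\lceil n/2\rceil$ gives $|\psi_n^\alpha|\le Ce^{-cn|t|^2/3}+C\lambda^{-N-1}$. As $n|t|^2\ge\lambda^2$, the induction is complete.
\end{proof}

\subsection{The effect of one draw}
Let the urn be concentrated, with $\Lambda\le\frac12$. For $k\ge2$ put
\[
Z_k=\frac{\overline X_k}{\sqrt k},\qquad Z_k'=\Big(\frac k{k-1}\Big)^A\frac{\overline X_{k-1}}{\sqrt k},\qquad D_k=\Cov[Z_k]-\Cov[Z_k'].
\]
We compare the $k$th draw with an independent Gaussian step through
\[
K_k(t)=\E[e^{it\cdot Z_k}]-e^{-D_k[t]/2}\,\E[e^{it\cdot Z_k'}].
\]

\begin{lemma}\label{LemStep}
There is $k_0\ge2$ such that, for $k>k_0$, the matrix $D_k$ is positive definite and, for every $\alpha$,
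\begin{equation}\label{StepA}
|\partial^\alpha K_k(t)|\le Ck^{-3/2+\eta}(1+|t|)^4,\qquad t\in\R^r.
\end{equation}
If $\Lambda<\frac12$, then also
\begin{equation}\label{StepB}
|\partial^\alpha K_k(t)|\le Ck^{-3/2}(1+|t|)^{-r-1}+Ck^{-2}(1+|t|)^4,\qquad|t|\le k^{1/4}.
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{Rec}, $\delta:=Z_k-Z_k'=(\Delta_k+\overline R_{k-1})/\sqrt k$. Proposition~\ref{PropMom} gives $Z_k'=\OL(k^\eta)$, $\delta=\OL(k^{-1/2})$, and
\[
\E[\delta\given\F_{k-1}]=\OL(k^{-3/2+\eta}),\qquad\E[\delta\delta^T\given\F_{k-1}]=\Gamma/k+\OL(k^{-3/2+\eta}).
\]
Since $Z_k'$ is $\F_{k-1}$-measurable, it follows that $D_k=\Gamma/k+\OO(k^{-3/2+\eta})$. This is positive definite for large $k$.

The function $\Psi(y)=e^{-|y|^2/2}-1+|y|^2/2$ satisfies $|\partial^\beta\Psi(y)|\le C|y|^{\max(4-|\beta|,0)}$. Hence all derivatives of $t\mapsto\Psi(D_k^{1/2}t)$ are $\OO(k^{-2}(1+|t|)^4)$. We use this to replace $e^{-D_k[t]/2}$ by $1-D_k[t]/2$. With $F(z)=(iz)^\alpha e^{it\cdot z}$, we get
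\[
\partial^\alpha K_k(t)=\E\Big[F(Z_k'+\delta)-F(Z_k')-\frac12\sum_{j,l}(D_k)_{jl}\,\partial_j\partial_lF(Z_k')\Big]+\OO\big(k^{-2+\eta}(1+|t|)^4\big).
\]
Taylor's formula turns this into
\begin{equation}\label{StepC}
\partial^\alpha K_k(t)=\sum_{1\le|\beta|\le3}\frac1{\beta!}\E\big[c_\beta\,\partial^\beta F(Z_k')\big]+\OO\big(k^{-2+\eta}(1+|t|)^4\big).
\end{equation}
Here $c_\beta=\E[\delta^\beta\given\F_{k-1}]$, except that for $|\beta|=2$ the corresponding entry of $D_k$ is subtracted. Every $c_\beta$ is $\OL(k^{-3/2+\eta})$, which proves~\eqref{StepA}.

Now let $\Lambda<\frac12$, and put $x=X_{k-1}/\sqrt{k-1}$. By~\eqref{Taylor} with $\ell=2,1,0$, respectively,
\begin{align*}
R_{k-1}&=k^{-1}Q(x)+\OL(k^{-3/2}),\\
\E[\Delta_k\Delta_k^T\given\F_{k-1}]&=\Gamma+k^{-1/2}\widetilde Q(x)+\OL(k^{-1}),\\
\E[\Delta_k^\beta\given\F_{k-1}]&=\E[(\xi-u)^\beta]+\OL(k^{-1/2}),\qquad|\beta|=3,
\end{align*}
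where the entries of $Q$ and $\widetilde Q$ are tame polynomials. Therefore $c_\beta=k^{-3/2}Q_\beta(x)+\OL(k^{-2})$ with $Q_\beta$ tame.

The vector $Z_k'$ is an affine function of $x$ with bounded coefficients. So $Q_\beta(x)\partial^\beta F(Z_k')$ is the product of $e^{it'\cdot X_{k-1}}$ and a polynomial in $x$ of bounded degree with coefficients $\OO((1+|t|)^3)$, where $t'=k^{-1/2}(k/(k-1))^{A^T}t$. For $|t|\le k^{1/4}$ and large $k$ we have $t'\in\calD$ and $\sqrt k\,|t'|\asymp|t|$. Applying Lemma~\ref{LemDecay} with $\gamma=\frac12$ and $N=r+4$ in~\eqref{StepC} proves~\eqref{StepB}.
\end{proof}

\subsection{Local limit theorem}\label{SecLLT}
We can now prove our main result. Put $Y_n=\Sigma_n^{-1/2}(U_n-\E[U_n])$.

\begin{theorem}\label{ThmMain}
Consider a concentrated urn with index $\Lambda\le\frac12$, under either sampling scheme. Fix $J\ge3$ and $N\ge0$. Uniformly for $x\in\LL_n$, with $y=\Sigma_n^{-1/2}(x-\E[U_n])$,
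\[
\frac{\sqrt{\det\Sigma_n}}{\det\LL}\,\P(U_n=x)
=\phi(y)\bigg(1+\sum_{3\le|\alpha|<J}\frac{\E[H_\alpha(Y_n)]}{\alpha!}H_\alpha(y)\bigg)+\OO\Big(\frac{\rho_{n,J}}{(1+|y|)^N}\Big).
\]
Moreover, $\E[H_\alpha(Y_n)]=\OO(\rho_{n,|\alpha|})$ for $|\alpha|\ge3$. For $J=3$ the main term is simply $\phi(y)$.
\end{theorem}
\begin{proof}
\emph{Telescoping.} Put $M_k=\sqrt k\,\Sigma_n^{-1/2}(n/k)^A$ and $\Xi_k=\Cov[M_kZ_k]$. By Proposition~\ref{PropCov}, $\|M_k\|\le2\mu_k$, and~\eqref{Sbound} holds for $\Sigma_n$ too. We have $M_nZ_n=Y_n$ and $M_kZ_k'=M_{k-1}Z_{k-1}$, so $\Xi_k-\Xi_{k-1}=M_kD_kM_k^T$. Hence $0\le\Xi_k\le\Xi_n=I$ for $k_0\le k\le n$. By Lemma~\ref{LemWeights} and Proposition~\ref{PropCov}, we can fix $a$ so that $\Xi_k\le\frac12I$ for $k\le n_*$.

Let $\varphi(s)=\E[e^{is\cdot Y_n}]$. Redefine $K_{k_0}(t)=\E[e^{it\cdot Z_{k_0}}]$, which trivially satisfies~\eqref{StepA}. Then
\begin{equation}\label{Tele}
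e^{|s|^2/2}\varphi(s)=\sum_{k=k_0}^nG_k(s),\qquad G_k(s)=e^{\Xi_k[s]/2}K_k(M_k^Ts).
\end{equation}
Note that $G_k(s)$ is the function $e^{\Omega[t]/2}K_k(t)$ evaluated at $t=M_k^Ts$, where $\Omega=\Cov[Z_k]=\OO(k^\eta)$. The chain rule and~\eqref{StepA} give
\begin{equation}\label{Gbound}
|\partial^\alpha G_k(s)|\le Cw_k\mu_k^{|\alpha|}(1+|s|)^{4+|\alpha|}e^{\Xi_k[s]/2}.
\end{equation}
The derivative $\partial^\alpha$ of the left side of~\eqref{Tele} at $s=0$ is $i^{|\alpha|}\E[H_\alpha(Y_n)]$. So~\eqref{Gbound} and Lemma~\ref{LemWeights} give the stated bound on these expectations. They vanish for $|\alpha|=1,2$, since $Y_n$ is standardized.

Let $\mathcal T$ denote the Taylor polynomial of degree $J-1$ at the origin, and put $\Theta_k(s)=e^{-|s|^2/2}(G_k-\mathcal TG_k)(s)$. Then
\[
\Theta(s):=\sum_{k=k_0}^n\Theta_k(s)=\varphi(s)-e^{-|s|^2/2}\sum_{|\beta|<J}\frac{\E[H_\beta(Y_n)]}{\beta!}(is)^\beta.
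\]
The subtracted function is the Fourier transform of the main term in the theorem.

\emph{Low frequencies.} We claim that, for a sufficiently small $\kappa>0$ and every $\alpha$,
\begin{equation}\label{Low}
\int_{|s|\le n^\kappa}|\partial^\alpha\Theta(s)|\,ds=\OO(\rho_{n,J}).
\end{equation}
Let $k\le n_*$. By~\eqref{Gbound}, each derivative of $G_k$ of order at least $J$ is at most $Cw_k\mu_k^J(1+|s|)^Ce^{|s|^2/4}$ in modulus. By Taylor's formula the same holds for every derivative of $G_k-\mathcal TG_k$. Hence $|\partial^\alpha\Theta_k(s)|\le Cw_k\mu_k^Je^{-|s|^2/5}$. By Lemma~\ref{LemWeights}, these $k$ contribute $\OO(\rho_{n,J})$ to~\eqref{Low}.

Let $k>n_*$. The coefficients of $\mathcal TG_k$ are $\OO(w_k)$, so the terms $e^{-|s|^2/2}\mathcal TG_k$ contribute $\OO(\sum_{k>n_*}w_k)=\OO(\rho_{n,J})$. The remaining part of $\Theta_k$ is
\[
e^{-(I-\Xi_k)[s]/2}K_k(M_k^Ts).
\]
Its first factor has bounded derivatives, because $0\le I-\Xi_k\le I$. If $\Lambda<\frac12$, then $k\asymp n$ and $|M_k^Ts|\asymp|s|$. By~\eqref{StepB} the total contribution is $\OO(n^{-1/2}+n^{-1+(r+4)\kappa})$. If $\Lambda=\frac12$, it is $\OO(n^{-a/4+(r+4)\kappa})$ by~\eqref{StepA}. For small $\kappa$ this proves~\eqref{Low}.

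\emph{High frequencies.} Let $s\in\Sigma_n^{1/2}\calD$ with $|s|>n^\kappa$. Put $t=\Sigma_n^{-1/2}s$ and $\gamma=\frac12+\eta$, with $\eta\le\kappa/4$. Then $n^{1-\gamma}|t|\ge cn^{\kappa/2}$. Also, $Y_n$ is an affine function of $n^{-\gamma}X_n$ with coefficients $\OO(n^\eta)$. By Lemma~\ref{LemDecay}, $\partial^\alpha\varphi(s)=\OO(n^{-L})$ for every $L$. The volume of $\Sigma_n^{1/2}\calD$ grows only polynomially, so the integral of $|\partial^\alpha\varphi|$ over these $s$ is $\OO(1/n)$. The integral of $|\partial^\alpha(\varphi-\Theta)|$ over all $|s|>n^\kappa$ is also $\OO(1/n)$, because of its Gaussian factor.

\emph{Inversion.} Fourier inversion for the summable function $x\mapsto(iy)^\alpha\P(U_n=x)$ on $\LL_n$ gives
\[
(iy)^\alpha\frac{\sqrt{\det\Sigma_n}}{\det\LL}\,\P(U_n=x)=\frac1{(2\pi)^r}\int_{\Sigma_n^{1/2}\calD}e^{-is\cdot y}\,\partial^\alpha\varphi(s)\,ds.
\]
The main term, multiplied by $(iy)^\alpha$, is the same integral over $\R^r$ with $\varphi-\Theta$ in place of $\varphi$. By the two preceding steps the difference is $\OO(\rho_{n,J})$. Since $\alpha$ is arbitrary, the theorem follows.
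\end{proof}

Define Gaussian weights on $\LL_n$, with exact and with linearized parameters, by
\begin{align*}
\mathfrak n_n(x)&=\frac{\det\LL}{\sqrt{\det\Sigma_n}}\,\phi\big(\Sigma_n^{-1/2}(x-\E[U_n])\big),\\
\mathfrak n_n^*(x)&=\frac{\det\LL}{\sqrt{\det S_n}}\,\phi\big(S_n^{-1/2}(x-U_0-nu)\big).
\end{align*}

\begin{coroll}\label{CorTV}
Under the assumptions of Theorem~\ref{ThmMain},
\[
\sum_{x\in\LL_n}|\P(U_n=x)-\mathfrak n_n(x)|=\OO(\rho_{n,3}),\qquad
\sum_{x\in\LL_n}|\P(U_n=x)-\mathfrak n_n^*(x)|=\OO(\rho_{n,1}).
\]
Moreover, $S_n^{-1/2}X_n$ tends to $\mathcal N(0,I)$ in distribution and with all moments.
\end{coroll}
\begin{proof}
Take $J=3$ and $N=r+1$ in Theorem~\ref{ThmMain}, and sum over $x$. The cells of $\Sigma_n^{-1/2}\LL$ have diameter $\OO(n^{-1/2})$, so the sum of the errors is bounded by a multiple of the corresponding integral. The moments of $Y_n$ tend to the normal moments because $\E[H_\alpha(Y_n)]\to0$ for $\alpha\ne0$. Proposition~\ref{PropCov} gives the statements involving $S_n$.
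\end{proof}

By Example~\ref{ExClassic}, the moment convergence covers irreducible unbalanced urns with single drawings, including the critical case.

Next let $W_n$ be the number of balls of one fixed colour, whose coordinate does not vanish identically on $\calV$. Put
\[
\zeta_n=\frac{W_n-\E[W_n]}{\sqrt{\V[W_n]}},\qquad\kol_n=\sup_{x\in\R}|\P(\zeta_n\le x)-\Phi(x)|.
\]

\begin{coroll}\label{CorKol}
Under the assumptions of Theorem~\ref{ThmMain}, for every $J\ge3$ and uniformly in $x$,
\begin{equation}\label{Edge}
\P(\zeta_n\le x)=\Phi(x)-\phi(x)\sum_{j=3}^{J-1}\frac{\E[H_j(\zeta_n)]}{j!}H_{j-1}(x)+\OO(\rho_{n,J}).
\end{equation}
In particular $\kol_n=\OO(\rho_{n,3})$. If $J(1-2\Lambda)>1$, then
\[
\kol_n\asymp n^{-1/2}+\sum_{j=3}^{J-1}\big|\E[H_j(\zeta_n)]\big|.
\]
Thus $\kol_n\asymp n^{-1/2}$ whenever $\Lambda<\frac13$.
\end{coroll}
\begin{proof}
Add to $Y_n$ an independent vector that is uniform on the image under $\Sigma_n^{-1/2}$ of a fundamental parallelepiped of $\LL$. This vector has length $\OO(n^{-1/2})=\OO(\rho_{n,J})$. So the density of the sum is given, for all $y\in\R^r$, by the right side of the formula in Theorem~\ref{ThmMain}.

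We have $\zeta_n=e\cdot Y_n$ for a unit vector $e$. Restricting the Fourier transform of the main term to the line $\R e$ shows that its marginal in this direction is $\phi(x)\sum_{j<J}\E[H_j(\zeta_n)]H_j(x)/j!$. This marginal is bounded, so removing the added vector costs $\OO(\rho_{n,J})$. Integration gives~\eqref{Edge}.

If $J(1-2\Lambda)>1$, then $\rho_{n,J}=n^{-1/2}$ and $\V[W_n]=\OO(n)$. By Chebyshev's inequality the integer variable $W_n$ has an atom of mass at least $cn^{-1/2}$, so $\kol_n\ge cn^{-1/2}/2$. The two-sided estimate now follows from~\eqref{Edge} and the linear independence of the functions $\phi H_{j-1}$.
\end{proof}

\subsection{Urns that are not concentrated}
A nonaffine urn may have several equilibria. Convergence in total variation then still holds, with no global assumption.

\begin{theorem}\label{ThmCond}
Let $u$ be an equilibrium with index $\Lambda\le\frac12$, and suppose that the event $E=\{U_n/n\to u\}$ has positive probability. Then
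\[
\sum_{x\in\LL_n}|\P(U_n=x\given E)-\mathfrak n_n^*(x)|\to0.
\]
\end{theorem}
\begin{proof}
Sections~\ref{SecMoments}--\ref{SecLLT} use the sampling probabilities only through~\eqref{Taylor}, and they do not use that counts are nonnegative. They remain valid after conditioning on finitely many initial steps, which affects only the constants. We apply them to a modified chain.

Since $Df(u)-I$ is stable, there is an inner product such that
\begin{equation}\label{Lyap}
\langle f(y)-y,y-u\rangle\le-c\,\langle y-u,y-u\rangle
\end{equation}
on a small ball around $u$, with $0<c\le1$. Let $\vartheta\colon\R^d\to[0,1]$ be smooth, supported in this ball, and equal to one near $u$. For a large fixed $k$, let $\widetilde U$ agree with $U$ up to time $k$. At times $j\ge k$ let it use the sampling probabilities
\[
\pi_v+\vartheta(\widetilde U_j/j)\big(p_v(\widetilde U_j)-\pi_v\big),
\]
read as $\pi_v$ where $\vartheta$ vanishes. They satisfy~\eqref{Taylor}. The corresponding function $\widetilde f=u+\vartheta(f-u)$ is Lipschitz and satisfies~\eqref{Lyap} on all of $\R^d$. The proof of Proposition~\ref{PropConc}, with $\mathcal K$ any compact neighbourhood of $\mathcal H$ in $\R^d$, shows that $\widetilde U$ satisfies~\eqref{Conc}. So Corollary~\ref{CorTV} applies to $\widetilde U$ conditionally on each atom of $\F_k$.

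Choose $E_k\in\F_k$ with $\P(E\triangle E_k)\to0$. Bounded convergence over the atoms gives, for fixed $k$,
\[
\sum_x\big|\P(\widetilde U_n=x,\,E_k)-\P(E_k)\,\mathfrak n_n^*(x)\big|\to0.
\]
Couple the chains so that they agree forever on the event $E_k'$ that $\vartheta(U_j/j)=1$ for all $j\ge k$. Then
\[
\sum_x\big|\P(U_n=x,\,E)-\P(\widetilde U_n=x,\,E_k)\big|\le2\P(E\setminus E_k')+\P(E\triangle E_k).
\]
The right side tends to zero as $k\to\infty$. Letting first $n$ and then $k$ tend to infinity completes the proof.
\end{proof}

The rates, in contrast, can fail even when $U_n/n\to u$ almost surely.

\begin{example}\label{ExSlow}
Take two colours, \mor, $m=2$, and one initial ball of each colour. Add $\sigma$ white balls after a mixed sample, and $\sigma$ black balls otherwise. Here $G(p)=\sigma p(1-2p)$, and the equilibrium $u=(\sigma/2,\sigma/2)$ has index $\Lambda=0$. The zero $p=0$ is repelling and is never visited, so $U_n/n\to u$ almost surely by~\cite[Theorem~1(a)]{LMS}. However,
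\[
\P(W_n=1)\ge\prod_{k=0}^{n-1}\Big(1-\frac1{2+\sigma k}\Big)^2\ge cn^{-2/\sigma}.
\]
Hence the Kolmogorov distance from $W_n$ to every normal law is at least $cn^{-2/\sigma}/2$. As $\sigma$ is arbitrary, the index alone guarantees no polynomial rate.
\end{example}

\section{Two-colour affine urns}\label{SecAffine}
We return to the balanced affine urns with $a_m,b_0\ge1$ and $h\ne0$. Put $T_n=T_0+\sigma n$ and $p_n=W_n/T_n$. For $h>0$ we use the martingale of~\cite{KM},
\[
\calW_n=g_n(W_n-\E[W_n]),\qquad g_n=\prod_{j=0}^{n-1}\frac{T_j}{T_j+mh}=g_*n^{-\Lambda}\big(1+\OO(1/n)\big),
\]
where $g_*>0$. If $N_{n+1}$ is the number of white balls in the next sample, then
\begin{equation}\label{Mart}
\calW_{n+1}-\calW_n=hg_{n+1}(N_{n+1}-mp_n),\qquad\E[W_n]=\theta T_n+\frac{W_0-\theta T_0}{g_n}.
\end{equation}

\subsection{Exact rates for small and critical index}
\begin{theorem}\label{ThmSharp}
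For nontriangular balanced affine urns with $0\ne\Lambda\le\frac12$, the following hold.
\begin{enumerate}
\item[(i)] If $\Lambda<\frac13$, or if $\Lambda=\frac13$ and $a_m=b_0$, then $\kol_n\asymp n^{-1/2}$.
\item[(ii)] If $\Lambda=\frac13$ and $a_m\ne b_0$, then $\kol_n\asymp n^{-1/2}\log n$.
\item[(iii)] If $\frac13<\Lambda\le\frac12$, then $\kol_n/\rho_{n,3}$ converges. Fix the replacement matrix and $T_0$, with $T_0\ge2m$ in \mom. Then the limit is positive for all but at most three values of $W_0$.
\item[(iv)] The Kolmogorov distance in~\eqref{KMclt} is $\OO(\rho_{n,1})$. This order is exact if $\Lambda<0$ or $W_0\ne\theta T_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Example~\ref{ExAffine} the results of Section~\ref{SecLimit} apply. Proposition~\ref{PropCov} and the evaluation of $\varsigma^2\sum_{k\le n}(n/k)^{2\Lambda}$ give
\begin{equation}\label{Var}
\V[W_n]=s_n^2\big(1+\OO(\rho_{n,1})\big),\qquad\E[W_n]-\theta\sigma n=\OO(s_n\rho_{n,1}).
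\end{equation}
With Corollary~\ref{CorKol} this proves the upper bound in (iv). For $\Lambda<0$ the lower bound comes from the largest atom. For $\Lambda>0$ and $W_0\ne\theta T_0$, formula~\eqref{Mart} gives $|\E[W_n]-\theta\sigma n|\asymp s_n\rho_{n,1}$. Since $\kol_n=o(\rho_{n,1})$, we get $|\P(W_n\le\theta\sigma n)-\frac12|\asymp\rho_{n,1}$. This proves (iv).

The case $\Lambda<\frac13$ is part of Corollary~\ref{CorKol}, so let $\Lambda\ge\frac13$. Put $\kappa_n=\E[\calW_n^3]$. By~\eqref{Edge} with $J=4$,
\begin{equation}\label{Skew}
\kol_n=\frac{|\kappa_n|}{6\sqrt{2\pi}\,(g_n^2\V[W_n])^{3/2}}+\OO(\rho_{n,4}).
\end{equation}
Given $\F_n$, the second and third central moments of $N_{n+1}$ are $m\alpha_np_n(1-p_n)$ and $m\beta_np_n(1-p_n)(1-2p_n)$. Here $\alpha_n=\beta_n=1$ in \mor, which includes the case $m=1$. In \mom,
\[
\alpha_n=\frac{T_n-m}{T_n-1},\qquad\beta_n=\alpha_n\frac{T_n-2m}{T_n-2}\qquad(T_n>2).
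\]
Expanding $p_n(1-p_n)$ around $\E[p_n]$, we obtain from~\eqref{Mart}
\begin{align*}
\kappa_{n+1}-\kappa_n&=3m\alpha_nh^2g_{n+1}^2g_n\bigg((1-2\E[p_n])\frac{\V[W_n]}{T_n}-\frac{\E[(W_n-\E[W_n])^3]}{T_n^2}\bigg)\\
&\qquad+m\beta_nh^3g_{n+1}^3\,\E\big[p_n(1-p_n)(1-2p_n)\big].
\end{align*}

For $\Lambda=\frac13$ we have $\sigma=3mh$, and~\eqref{Var} gives $\V[W_n]/T_n=h\theta(1-\theta)+\OO(n^{-1/6})$. With Proposition~\ref{PropMom} this yields
\[
\kappa_{n+1}-\kappa_n=\frac{4h\varsigma^2(1-2\theta)g_*^3}n+\OO(n^{-7/6}).
\]
Thus $|\kappa_n|\asymp\log n$ if $a_m\ne b_0$, and $\kappa_n=\OO(1)$ otherwise. Since $\rho_{n,4}=n^{-1/2}$, formula~\eqref{Skew} and the atom bound prove (i) and (ii).

For $\Lambda>\frac13$ the increments are $\OO(n^{-3\Lambda+\eta})$, so $\kappa_n$ has a limit $\kappa_\infty$. As $\rho_{n,4}=o(\rho_{n,3})$, the ratio $\kol_n/\rho_{n,3}$ tends to a positive multiple of $|\kappa_\infty|$. It remains to bound the number of $W_0$ with $\kappa_\infty=0$.

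For $j\le3$, the conditional moment $\E[W_{n+1}^j\given\F_n]$ is a polynomial in $W_n$ of degree $j$. Its leading coefficient is at least one, since the coefficient of $W_n^l$ in $\E[N_{n+1}^l\given\F_n]$ is nonnegative for $l\le3$. Put
\[
x_n=\frac h{T_n+mh},\qquad e_n=m\alpha_nx_n^2,\qquad e_n'=m\beta_nx_n^3.
\]
By the moment formulas above, the leading coefficients for $j=1,2,3$, divided by $(1+mh/T_n)^j$, are $1$, $1-e_n$ and $1-3e_n+2e_n'$. Hence $\kappa_n$ is a polynomial in $W_0$ of degree at most three, in which $W_0^3$ has the coefficient
\[
c_n=P_n'-3P_n+2,\qquad P_n=\prod_{j<n}(1-e_j),\qquad P_n'=\prod_{j<n}(1-3e_j+2e_j').
\]
Our assumption on $T_0$ gives $0\le e_j'\le e_j$ and $e_1'>0$. Therefore $0<P_n'\le P_n$, and
\[
c_0=0,\qquad c_{n+1}-c_n=3e_n(P_n-P_n')+2e_n'P_n'\ge0.
\]
It follows that $c_n\ge c_2>0$ for $n\ge2$. If $\kappa_n$ tended to zero for four values of $W_0$, Lagrange interpolation would give $c_n\to0$, a contradiction.
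\end{proof}

Exceptional initial values do occur. The following example shows, for multiple drawings, the effect of symmetry found in~\cite{MT} for the elephant random walk.

\begin{example}\label{ExSym}
Take \mor\ with $a_m=b_0$ and $W_0=T_0/2$. Then $\zeta_n$ is symmetric, so $\kol_n=\OO(\rho_{n,4})$ by~\eqref{Edge}. In particular $\kol_n\asymp n^{-1/2}$ for all $\Lambda<\frac38$.

Let $\frac38<\Lambda\le\frac12$. Write $z=p_n-\frac12$, and let $k_2,k_3,k_4$ be the conditional cumulants of $\calW_{n+1}-\calW_n$ given $\F_n$. Then $k_2$ is a constant minus $e_n\calW_n^2$. From time $n$ to time $n+1$, the fourth cumulant of the martingale changes by
\begin{align*}
&6\Cov[\calW_n^2,k_2]+3\V[k_2]+\E[4\calW_nk_3+k_4]\\
&\qquad=(3e_n^2-6e_n)\V[\calW_n^2]+mh^4g_{n+1}^4\,\E\Big[p_n(1-p_n)\Big(6z^2-\frac{8z^2}{x_n}-\frac12\Big)\Big].
\end{align*}
Since $e_n,x_n<1$, this is nonpositive, and it is negative for $n=0$. Hence $|\E[H_4(\zeta_n)]|\ge c\rho_{n,4}$. Now~\eqref{Edge} with $J=5$ gives $\kol_n\asymp n^{4\Lambda-2}$ for $\frac38<\Lambda<\frac12$, and $\kol_n\asymp(\log n)^{-2}$ for $\Lambda=\frac12$.
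\end{example}

\subsection{Local limit theorem for urns with large index}
Let $\frac12<\Lambda<1$. By~\eqref{Mart} and Burkholder's inequality, $\calW_n$ is bounded in every $L^p$. It therefore converges almost surely and in every $L^p$ to the limit $\calW_\infty$ of~\cite{KM}. Put
\[
\tau_n=\varsigma^2\sum_{j>n}g_j^2\sim\frac{\varsigma^2g_*^2}{2\Lambda-1}\,n^{1-2\Lambda}.
\]
The first assertion below answers the smoothness question of~\cite{KS} for large-index urns.

\begin{theorem}\label{ThmLarge}
For nontriangular balanced affine urns with $\frac12<\Lambda<1$, the limit $\calW_\infty$ has a density $\psi$ in the Schwartz class. For every $N$, uniformly for $x\in W_0+na_m+h\Z$ and with $y=g_n(x-\E[W_n])$,
\[
\frac{\P(W_n=x)}{hg_n}=\psi(y)-\frac{\tau_n}2\psi''(y)+\OO\Big(\frac{n^{-\Lambda}+\tau_n^2}{(1+|y|)^N}\Big).
\]
The Kolmogorov distance between $\calW_n$ and $\calW_\infty$ is asymptotic to $\frac12\tau_n\sup|\psi'|$.
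\end{theorem}
\begin{proof}
Let $\varphi_j(s)=\E[e^{is\calW_j}]$. The probabilities $\P(N_{j+1}=i\given\F_j)$ are smooth functions of $(p_j,1/T_j)\in[0,1]\times[0,1/m]$. By the binomial theorem, or by Vandermonde's identity, they have sum $1$ and mean $mp_j$ identically in these variables. Hence
\[
\E\big[e^{ith(N_{j+1}-mp_j)}\given\F_j\big]=1+t^2\omega(p_j,1/T_j,t)
\]
with a smooth function $\omega$. At the point $(\theta,0)$ the law of the sample is binomial. So $\omega(\theta,0,0)=-\varsigma^2/2$, and $|1+t^2\omega(\theta,0,t)|\le1-ct^2$ for $|t|\le\pi/h$.

From now on let $|s|g_j\le\pi/h$ and $t=sg_{j+1}$. By~\eqref{Mart},
\begin{equation}\label{LargeRec}
\varphi_{j+1}(s)=\big(1+t^2\omega(\theta,0,t)\big)\varphi_j(s)+t^2E_j(s),
\end{equation}
where $E_j(s)=\E\big[e^{is\calW_j}\big(\omega(p_j,1/T_j,t)-\omega(\theta,0,t)\big)\big]$. Also by~\eqref{Mart}, $p_j-\theta$ is $j^{\Lambda-1}$ times a tame affine function of $\calW_j$. We expand $\omega$ and its $t$-derivatives to high order in the first two variables. For all $l$ and $L$ this gives an $l'\ge l$ such that
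\begin{equation}\label{Ebound}
\max_{i\le l}|E_j^{(i)}(s)|\le Cj^{\Lambda-1}\max_{i\le l'}|\varphi_j^{(i)}(s)|+Cj^{-L}.
\end{equation}

We claim that, for all $l$ and $N$,
\begin{equation}\label{LargeDecay}
|\varphi_j^{(l)}(s)|\le C(1+|s|)^{-N},\qquad|s|g_j\le\pi/h.
\end{equation}
The left side is bounded, so let $|s|$ be large. Let $k$ be the least index with $|s|g_k\le\pi/h$. Then $|s|\asymp k^\Lambda$ and $|s|g_k\ge c$. Lemma~\ref{LemDecay} with $\gamma=\Lambda$ gives $\varphi_k^{(l)}(s)=\OO(k^{-L})$ for every $L$.

Put $m_l=\sup_{j\ge k}\max_{i\le l}|\varphi_j^{(i)}(s)|$, and differentiate~\eqref{LargeRec} $l$ times for $j\ge k$. A derivative falling on $t^2$ gains a factor $\OO(1/|s|)$, and one falling on $\omega(\theta,0,t)$ gains a factor $g_{j+1}$. Both are $\OO(k^{-\Lambda})=\OO(k^{\Lambda-1})$. With~\eqref{Ebound} we obtain
\[
|\varphi_{j+1}^{(l)}(s)|\le(1-ct^2)|\varphi_j^{(l)}(s)|+Ct^2\big(k^{\Lambda-1}m_{l'}+k^{-L}\big).
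\]
Induction on $j$, for all orders up to $l$, gives $m_l\le C(k^{\Lambda-1}m_{l'}+k^{-L})$. Every $m_l$ is bounded, so finitely many iterations of this inequality prove~\eqref{LargeDecay}. Letting $j\to\infty$ shows that the characteristic function $\varphi_\infty$ of $\calW_\infty$ is a Schwartz function. Hence so is $\psi$.

Inserting~\eqref{LargeDecay} in~\eqref{LargeRec} and~\eqref{Ebound} gives
\[
\varphi_{j+1}(s)-\varphi_j(s)=-\tfrac12\varsigma^2g_{j+1}^2s^2\varphi_j(s)+\OO\big(j^{-1-\Lambda}(1+|s|)^{-N}\big).
\]
Here and below, all derivatives of the error term obey the same bound. Let $|s|g_n\le\pi/h$ and sum over $j\ge n$. We first get $\varphi_j-\varphi_\infty=\OO(\tau_n(1+|s|)^{-N})$ for $j\ge n$, and then
\[
\varphi_n(s)=\big(1+\tfrac12\tau_ns^2\big)\varphi_\infty(s)+\OO\big((n^{-\Lambda}+\tau_n^2)(1+|s|)^{-N}\big).
\]
Inversion, as in the proof of Theorem~\ref{ThmMain}, yields the local expansion. Summing it over $x$ produces Riemann sums with error $\OO(g_n)=o(\tau_n)$. Hence
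\[
\P(\calW_n\le y)=\P(\calW_\infty\le y)-\tfrac12\tau_n\psi'(y)+o(\tau_n)
\]
uniformly in $y$.
\end{proof}

\section{Conclusion and Outlook}
\subsection{Summary}
Every concentrated urn with $\Lambda\le\frac12$ satisfies a local limit theorem with rate $\rho_{n,3}$, whatever the number of colours and whether or not it is balanced or affine. For the nontriangular two-colour affine urns, Table~\ref{Tab} lists the exact order of the Kolmogorov distance over the whole range of the index.

\begin{table}[!htb]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
Index&Convergence&Exact order&Condition\\\hline
$0\ne\Lambda<\frac13$&$\zeta_n\to\mathcal N(0,1)$&$n^{-1/2}$&none\\\hline
$\Lambda=\frac13$&$\zeta_n\to\mathcal N(0,1)$&$n^{-1/2}$&$a_m=b_0$\\\hline
$\Lambda=\frac13$&$\zeta_n\to\mathcal N(0,1)$&$n^{-1/2}\log n$&$a_m\ne b_0$\\\hline
$\frac13<\Lambda<\frac12$&$\zeta_n\to\mathcal N(0,1)$&$n^{3\Lambda-3/2}$&$\kappa_\infty\ne0$\\\hline
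$\Lambda=\frac12$&$\zeta_n\to\mathcal N(0,1)$&$(\log n)^{-3/2}$&$\kappa_\infty\ne0$\\\hline
$\frac12<\Lambda<1$&$\calW_n\to\calW_\infty$&$n^{1-2\Lambda}$&none\\\hline
\end{tabular}

\bigskip
\caption{Rates for affine urns. In the setting of Theorem~\ref{ThmSharp}(iii), the condition $\kappa_\infty\ne0$ excludes at most three values of $W_0$.}
\label{Tab}
\end{table}

\subsection{Open questions}
We have assumed integer replacements with moments of all orders. We expect that third moments suffice for the bound $\kol_n=\OO(\rho_{n,3})$, but we have not proved this. We also do not know whether an affine urn with $\kappa_\infty=0$ can converge faster than the symmetric urns of Example~\ref{ExSym}.

For urns that are not concentrated, Example~\ref{ExSlow} suggests that the exact rate depends on the time needed to leave the repelling equilibria. Finally, it would be interesting to extend Theorem~\ref{ThmLarge} to more colours, where Gaussian and non-Gaussian fluctuations occur together on different scales.

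\end{document}
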